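\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cont}{\operatorname{cont}}

\begin{document}
\title{\textbf{A sharp trilinear estimate and Fourier decay in $\R^n$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if a measure on $\R^n$ is non-concentrated near hyperplanes with exponent $\kappa$ inside every cube, then its three-fold multiplicative convolution has Fourier decay with every exponent less than $\kappa/4$. This follows from an $L^2$ estimate for general phases whose exponent is optimal for all $\kappa<1/2$.
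\end{abstract}

\section{Introduction}

This paper is about the rate in the theorem of Bourgain \cite{Bo} and Li \cite{Li} on the Fourier decay of multiplicative convolutions, and about the number of factors it requires.

We multiply vectors of $\R^n$ coordinate by coordinate and write $e(t)=\exp(2i\pi t)$. For a probability measure $\mu$ on $\R^n$, let $\mu_k$ be the law of a product of $k$ independent points of law $\mu$. Let $Q(x,r)=x+[-r,r]^n$ and $0<\kappa\le1$. A compactly supported probability measure $\mu$ satisfies the \emph{local $(C,\kappa)$ non-concentration assumption} if
\begin{equation}\label{eq:nc}
\mu\{y\in Q(x,r):|\langle v,y\rangle-a|\le\rho r\}\le C\rho^\kappa\mu(Q(x,r))
\end{equation}
for all $x\in\supp\mu$, $0<r,\rho\le1$, $a\in\R$ and unit vectors $v$. This is the absolute decay condition of \cite{KLW}, written with cubes. Every Ahlfors $\kappa$-regular measure on $\R$ satisfies it.

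\begin{thm}\label{thm:main}
Let $\mu$ be a probability measure on $[1/2,1]^n$ satisfying \eqref{eq:nc}. For all $k\ge3$, $\epsilon>0$ and $\xi\in\R^n$ with $\|\xi\|\ge1$,
\[
|\hat\mu_k(\xi)|=\left|\int e(\langle\xi,x_1\cdots x_k\rangle)\dd\mu(x_1)\cdots\dd\mu(x_k)\right|\ll_{k,\epsilon}\|\xi\|^{-\kappa/4+\epsilon}.
\]
For $k=3$, the same bound holds for every measure satisfying \eqref{eq:nc} on any finite-dimensional real algebra with unit, with a constant that also depends on the algebra and on the support.
\end{thm}

The exponent depends neither on $C$ nor on $n$. In particular, for $l>4n/\kappa$ the $l$-fold additive convolution of $\mu_3$ has a continuous density. So if $A\subset\R$ is a compact Ahlfors $\kappa$-regular set, the sum of $\lfloor4/\kappa\rfloor+1$ copies of $A\cdot A\cdot A$ contains an interval. Counting dimensions shows that at least $1/(3\kappa)$ copies are needed.

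\begin{rem}
Bourgain ($n=1$) and Li assume \eqref{eq:nc} only for $r=1$, and obtain an unspecified exponent for an unspecified $k$. He and de Saxc\'e \cite{HS} extended this to semisimple algebras. For $n=1$, Orponen, de Saxc\'e and Shmerkin \cite{OSS} proved that $k>1/\kappa$ factors suffice, and obtained the exponent $\exp(-O(1/\kappa))$ for $k\gg1/\kappa$. When $n=1$ and $\kappa>1/2$, two factors give the classical exponent $\kappa-1/2$. Under local assumptions such as \eqref{eq:nc}, Dyatlov and Jin \cite{DJ2} and Backus, Leng and Tao \cite{BLT} proved bilinear estimates which give decay with two factors, but with an exponent depending on $C$.
\end{rem}

\begin{rem}
The examples of Proposition \ref{prop:ex} show the following. For $\kappa<1/2$ and two factors, there is no exponent depending only on $\kappa$. No fixed number of factors gives an exponent above $\kappa/2$. Finally, the local assumption is necessary: under the assumption of Bourgain and Li the exponent is at most $\kappa^2$, whatever the number of factors.

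We do not determine the best exponent in Theorem \ref{thm:main} within the range $[\kappa/4,\kappa/2]$. We also do not improve the decay of Patterson--Sullivan or Furstenberg measures themselves, because the auxiliary measures used in \cite{BD,Li2} are not known to satisfy \eqref{eq:nc} with a uniform constant.
\end{rem}

Theorem \ref{thm:main} comes from the following van der Corput estimate for singular measures.

\begin{thm}\label{thm:osc}
Let $\mu,\nu,\omega$ be measures on $\R^n$ satisfying \eqref{eq:nc}. Let $\Phi$ be a smooth real function on $\R^{3n}$ such that the trilinear form $\partial_x\partial_y\partial_z\Phi$ is nonzero at each point of the product of their supports. Then for all $\epsilon>0$, $\lambda\ge1$ and measurable $f,g$ bounded by $1$,
\begin{equation}\label{eq:osc}
\iint\left|\int e(\lambda\Phi(x,y,z))f(x,z)g(y,z)\dd\omega(z)\right|^2\dd\mu(x)\dd\nu(y)\le C'\lambda^{-\kappa/2+\epsilon},
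\end{equation}
where $C'$ does not depend on $\lambda,f,g$. For each $\kappa<1/2$ the exponent $\kappa/2$ is optimal, already for $n=1$, $\Phi=xyz$ and $f=g=1$.
\end{thm}

\begin{rem}
Theorem \ref{thm:osc} also applies to nonlinear images of self-similar measures, and gives a decay exponent proportional to the Frostman exponent. See Proposition \ref{prop:kauf}.
\end{rem}

\begin{rem}
The main step is Proposition \ref{prop:sqrt}. It says that for most $z$ the matrix $e(\lambda xyz)$ has square-root cancellation in operator norm, once a few entries are deleted. We improve the exponent step by step over the whole class of measures, a scheme taken from Orponen's work on projections of regular sets \cite{Or}. Each step uses a version of the Dolgopyat argument of \cite{DJ2,BLT}. In Section \ref{sec:app} we use almost orthogonality to pass from ``most $z$'' to a power saving.
\end{rem}

\subsection*{Notation}
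Constants in $O(\cdot)$ and $\ll$ may depend on $n,C,\kappa$. Other dependences are shown by subscripts or stated. We assume $C\ge2$. The norm $\|K\|$ of a kernel on a product of probability spaces is its operator norm between the $L^2$ spaces, so $\|K\|\le\|K\|_{L^2}$. The Schatten $p$-norm of a matrix is $\|\cdot\|_p$. The normalized restriction of $\mu$ to $I$ is $\mu_I$.

\section{Discretized bilinear estimates in $\R^n$}

We work with a class of measures that is stable under zooming in.

\begin{defi}
A \emph{$(C,\kappa)$-tree} is a probability space $(X,\mu)$ with a measurable map $x\mapsto\bar x\in B_{\R^n}(0,C)$ and nested finite partitions $\cX_0=\{X\},\cX_1,\dots$ into sets of positive measure, called cells. Each cell contains at most $C$ cells of the next level. Each $I\in\cX_j$ has a marked point $x_I$ in its image, and
\[
\|\bar x-x_I\|\le C2^{-j}\ \ (x\in I),\qquad \mu_I\{|\langle v,\bar x\rangle-a|\le\rho2^{-j}\}\le C\rho^\kappa
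\]
for all $\rho>0$, $a\in\R$ and unit vectors $v$.
\end{defi}

We write $x_{[j]}$ for the marked point of the cell of level $j$ containing $x$. A cell $I\in\cX_j$, with the measure $\mu_I$ and the map $2^j(\bar x-x_I)$, is again a $(C,\kappa)$-tree, denoted by $X_I$.

\begin{lem}\label{lem:tree}
A measure satisfying \eqref{eq:nc} makes its support a $(C',\kappa)$-tree, where $C'$ depends on $n,C,\kappa$ and a bound for the support.
\end{lem}
\begin{proof}
The set $Q(x,r)\setminus Q(x,(1-\rho)r)$ lies in $2n$ slabs of width $\rho r$. By \eqref{eq:nc} with a small fixed $\rho$, the measure is doubling. By \cite[Theorem 2.1]{KRS}, any subset $S$ of $\R^n$ has nested Borel partitions $\mathcal D_i$ such that each $D\in\mathcal D_i$ satisfies
\[S\cap Q(x_D,c8^{-i})\subset D\subset Q(x_D,2\cdot8^{-i})\]
for some $x_D\in S$ and an absolute $c>0$. Take $S=\supp\mu$ and $\cX_j=\mathcal D_{\lceil j/3\rceil}$ for $j\ge1$. The number of children is bounded by a volume count. By doubling, $\mu(D)\gg\mu(Q(x_D,2\cdot8^{-i}))$, so \eqref{eq:nc} gives the last condition for $j\ge1$. The case $j=0$ follows by summation.
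\end{proof}

From now on a tree means a $(C,\kappa)$-tree. Let $(X,\mu)$, $(Y,\nu)$, $(Z,\omega)$ be trees and let $T$ be a trilinear form on $\R^n$ with $C^{-1}\le\|T\|\le C$. For a cell $z\in\cZ_w$, define a kernel on $\cX_w\times\cY_w$ by
\[K_z(x,y)=e(2^wT(x,y,z)),\]
where $T$ is evaluated at the marked points of the three cells.

Fix $0<\kappa_1<\kappa$. A nonnegative measure $\zeta$ on $\cZ_W$ is \emph{admissible} if
\[\zeta(L)\le2^{\kappa_1j}\omega(L)\qquad\text{for all }0\le j\le W,\ L\in\cZ_j.\]
Its mass is at most $1$. It induces an admissible measure, also denoted by $\zeta$, on $\cZ_w$ for each $w\le W$.

\begin{prop}\label{prop:sqrt}
Let $0\le\beta<\kappa$. For every $\eta>0$ there are arbitrarily large $W$ with the following property. For all $X,Y,Z,T$ as above, every admissible $\zeta$ on $\cZ_W$ and every probability measure $P$ on $\cX_W\times\cY_W$, there are sets $G_z\subset\cX_W\times\cY_W$ such that
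\[
\|\one_{G_z}K_z\|^2\le2^{-\beta W}\quad(z\in\cZ_W),\qquad\sum_z\zeta(z)P(G_z^c)\le\eta.
\]
\end{prop}

The norm here is taken with respect to $\mu$ and $\nu$. The measure $P$ is arbitrary and only measures the deleted entries.

\subsection{Basics of kernels on trees}

\begin{lem}\label{lem:schur}
Let $u:X\to\R^d$ and $v:Y\to\R^d$ be bounded by $R$. Multiplying a kernel or a matrix entrywise by $e(\langle u(x),v(y)\rangle)$ changes its operator and Schatten norms by a factor $O_{d,R}(1)$.
\end{lem}
\begin{proof}
The exponential series writes this function as $\sum f_i(x)g_i(y)$, with $\sum\|f_i\|_\infty\|g_i\|_\infty\le\exp(2\pi dR^2)$.
\end{proof}

Given a subdivision $0=i_0<\dots<i_m=N$, a \emph{square of index $l$} is a product $I\times J$ with $I\in\cX_{i_{l-1}}$ and $J\in\cY_{N-i_l}$. Its \emph{rows} are the cells of level $i_l$ in $I$, and its \emph{columns} are the cells of level $N-i_{l-1}$ in $J$. An \emph{entry} is the product of a row and a column.

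The next lemma is a form of the butterfly factorization \cite{CDY}. For arithmetic Cantor sets it corresponds to the submultiplicativity in \cite{DJ1}. It holds for arbitrary probability measures on $X$ and $Y$, if null cells are ignored.

\begin{lem}\label{lem:butterfly}
Let $\phi$ be a smooth real function on $\R^{2n}$ whose derivatives of orders $2$ to $2n+2$ are bounded by $\sigma2^N$. For $1\le l\le m$, let $a_l$ be a function on $X\times Y$ that is constant on the entries of the squares of index $l$. Suppose that on each such square the kernel $a_l\,e(\phi(x_{[i_l]},y_{[N-i_{l-1}]}))$ has norm at most $t_l$ with respect to $\mu_I,\nu_J$. Then
\[\Big\|e(\phi(\bar x,\bar y))\prod_la_l\Big\|\le\exp(O(\sigma m))\prod_lt_l.\]
\end{lem}
\begin{proof}
Put $j_l=N-i_l$. First let $M_l$ be any kernels that are constant on entries of index $l$ and have norm at most $t_l$ on each square of index $l$. For $h\in L^2(\nu)$, $I\in\cX_{i_l}$ and $J\in\cY_{j_l}$, set
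\[h_l(I,J)=\int M_1(x,y)\cdots M_l(x,y)h(y)\dd\nu_J(y)\qquad(x\in I).\]
If $I^-\times J$ is the square of index $l$ with $I\subset I^-$, then
\[h_l(I,J)=\sum_{J'}\nu_J(J')M_l(I,J')h_{l-1}(I^-,J'),\]
where $J'$ runs over its columns. Hence $\|h_l\|\le t_l\|h_{l-1}\|$ in $L^2(\mu\times\nu)$. Since $\|h_0\|\le\|h\|$, we get $\|\prod M_l\|\le\prod t_l$. Multiplying the product by bounded functions of $x$, of $y$, or of a pair of cells of levels $(i_l,j_l)$, costs at most their sup norms.

Now write $x^l=x_{[i_l]}$, $y^l=y_{[j_l]}$ and $x^{m+1}=\bar x$. Then
\[
\phi(\bar x,\bar y)=\phi(x^0,\bar y)+\phi(\bar x,y^m)+\sum_{l=1}^m\phi(x^l,y^{l-1})-\sum_{l=0}^m\phi(x^l,y^l)+\sum_{l=0}^m\psi_l,
\]
where $\psi_l=\phi(x^{l+1},\bar y)-\phi(x^l,\bar y)-\phi(x^{l+1},y^l)+\phi(x^l,y^l)$. The points $x^0$ and $y^m$ are constant, so only the terms $\psi_l$ need attention.

For fixed $x^l,y^l$, the function $\psi_l$ has $C^{2n+1}$ norm $O(\sigma)$ in the bounded variables $2^{i_l}(x^{l+1}-x^l)$ and $2^{j_l}(\bar y-y^l)$. After multiplying by a cutoff, a Fourier expansion gives
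\[\psi_l=\sum_ic_i(x^l,y^l)f_i(x)g_i(y),\qquad|f_i|=|g_i|=1,\qquad\sum_i\|c_i\|_\infty\ll\sigma.\]
By the exponential series, $e(\psi_l)$ has an expansion of the same form with $\sum\|c_i\|_\infty\le\exp(O(\sigma))$. Multiply these expansions and apply the first paragraph to each term.
\end{proof}

\begin{lem}\label{lem:interp}
Let $p=4s$, where $s\ge2$ is an integer. There is a probability measure $\pi$ on $\R$ such that for all matrices $U,V$, every diagonal unitary $u$ and every diagonal $d\ge0$,
\[\|UudV\|_p^p\le\int\operatorname{tr}\big(A\Delta_t\tilde A\Delta_t^*A\Delta_t\tilde A\Delta_t^*\big)\dd\pi(t),\]
where $A=(U^*U)^s$, $\tilde A=(VV^*)^s$ and $\Delta_t=ud^{s(1+it)}$. All powers of $0$ are taken to be $0$.
\end{lem}
\begin{proof}
We use the Stein--Hirschman theorem \cite[Theorem 3.1]{SBT} in the following form. For $0<\theta<1$ there is a probability measure $\pi$ on $\R$ such that every entire matrix function $G$ that is bounded on $0\le\Re\le1$ and satisfies $\|G(it)\|\le1$ obeys
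\[\log\|G(\theta)\|_{4/\theta}\le\theta\int\log\|G(1+it)\|_4\dd\pi(t).\]
Take $G(\tau)=A^{\tau/2}ud^{s\tau}\tilde A^{\tau/2}$ and $\theta=1/s$. The matrix $G(\theta)$ has the same nonzero singular values as $UudV$, and $\|G(1+it)\|_4^4$ is the trace in the statement. Jensen's inequality finishes the proof.
\end{proof}

\subsection{A small gain}

Define $\gamma>0$ by $\kappa_1=(1-3\gamma)\kappa$. Fix an integer $b\ge1$ and let $w=mb$. For every $0\le i<m$ and $I\in\cX_{ib}$, choose an affine hyperplane. Let $S_I$ be the union of the cells of level $(i+1)b$ in $I$ whose image meets the closed $2^{-(i+1)b}$-neighbourhood of this hyperplane. Then
\begin{equation}\label{eq:slab}
\mu_I(S_I)\ll2^{-\kappa b}.
\end{equation}
For any such choice, we call \emph{thin} the set of $x\in\cX_w$ that lie in $\bigcup_{I\in\cX_{ib}}S_I$ for at least $\gamma m/5$ indices $i$.

\begin{lem}\label{lem:gain}
Given $b$ and $\varsigma>0$, there is $\epsilon>0$ such that the following holds. Let $\alpha,\alpha'$ be measures of mass at most $1$ on $\cX_w,\cY_w$ that give mass at most $2^{-\varsigma w}$ to every thin set. Let $B$ be a bilinear form with $2^{\gamma w}\le\|B\|\le2C^22^w$. Then for $|f|,|g|\le1$,
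\[\Big|\sum_{I,J}\alpha(I)\alpha'(J)f(I)g(J)e(B(x_I,y_J))\Big|\ll_{b,\gamma,\varsigma}2^{-\epsilon w}.\]
\end{lem}
\begin{proof}
We may assume that both masses exceed $2^{-\varsigma w/2}$. Normalize them, so that thin sets have mass at most $2^{-\varsigma w/2}$. Lift $\alpha$ and $\alpha'$ to $X$ and $Y$, proportionally to $\mu$ and $\nu$ inside each cell. By Lemma \ref{lem:schur} and its proof, it suffices to bound $\iint fg\,e(B(\bar x,\bar y))\dd\alpha\dd\alpha'$ for measurable $|f|,|g|\le1$.

\textbf{Bad cells.} Call $I\in\cX_{ib}$ bad if $i\ge m$, or if $\langle v,2^{ib}\bar x\rangle$ has variance less than $\vartheta$ under $\alpha_I$ for some unit vector $v$. Let $\chi$ be the indicator of bad cells. For a bad cell with $i<m$, Chebyshev's inequality gives a hyperplane with $\alpha_I(S_I)\ge1-4^b\vartheta$.

By successive conditioning, the points that lie in $I\setminus S_I$ for at least $\gamma m/5$ such cells have measure at most $2^m(4^b\vartheta)^{\gamma m/5}$. Choose $\vartheta$ so that this is at most $2^{-m}$. Discard these points and the thin set defined by the $S_I$, and do the same in $Y$. Every remaining point lies in fewer than $2\gamma m/5$ bad cells with $i<m$.

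\textbf{One scale.} Let $M$ be the least integer such that $B_0=2^{-Mb}B$ has norm at most $1/(8C^2)$. Then $\gamma m\le M\le m+O(1)$ and $\|B_0\|\gg2^{-b}$. Let $I\in\cX_{ib}$ and $J\in\cY_{(M-i)b}$ be cells that are not bad. Let $x,x'$ and $y,y'$ be the images of independent points of $X_I$ and $Y_J$, with laws $\alpha_I$ and $\alpha'_J$. The Schatten $4$-norm bounds the operator norm, and $|B_0(x-x',y-y')|\le1/2$. So on $I\times J$,
\[
\|e(B)\|^4\le\E\cos(2\pi B_0(x-x',y-y'))\le1-8\,\E B_0(x-x',y-y')^2\le1-32\vartheta^2\|B_0\|^2.
\]
Thus $\|e(B)\|\le\exp(-2c)$ on $I\times J$, where $c>0$ depends only on $b,\gamma$ and $C$.

\textbf{All scales.} Let $h$ be a large integer. For a residue $r$ modulo $h$, set
\[\Sigma_r(x,y)=\sum_{0\le i\le M,\ i\equiv r}\big(1-\chi(I_i)-\chi(J_{M-i})\big),\]
where $I_i\ni x$ and $J_i\ni y$ are the cells of level $ib$. The remaining part of $X\times Y$ splits into at most $(M+2)^{2h}$ product sets on which all the $\Sigma_r$ are constant. On each of them, some $r$ satisfies $\Sigma_r\ge(\gamma m/5-O(1))/h$.

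For this $r$, apply Lemma \ref{lem:butterfly} with $N=(M+h)b$, so that $\sigma\ll2^{-h}$. Use the subdivision formed by $0$, $N$ and the points $ib$ with $i\equiv r$. On the interval starting at such a point $ib$ with $i\le M$, take
\[a_l=\exp\big(c(1-\chi(I_i)-\chi(J_{M-i}))\big).\]
On the other intervals take $a_l=1$. After removing functions of $x$ alone and of $y$ alone, passing to marked points changes the phase on $I_i\times J_{M-i}$ by $O(2^{-h})$. Hence we can take all $t_l=1$ when $h$ is large.

Since $\prod a_l=\exp(c\Sigma_r)$, the restriction of $e(B)$ to our product set has norm at most
\[\exp\big(-c(\gamma m/5-O(1))/h+O(2^{-h}(m/h+1))\big).\]
This decays exponentially in $m$ for a large fixed $h$. Sum over the product sets.
\end{proof}

\subsection{Proof of the square-root cancellation}

Call $\beta$ \emph{attainable} if Proposition \ref{prop:sqrt} holds for it. Clearly $0$ is attainable. So it is enough to prove that
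\begin{equation}\label{eq:round}
\text{if $\beta_0<\kappa$ is attainable, then so is $\beta_0+\varsigma$, where $\varsigma=\gamma(\kappa-\beta_0)/20$.}
\end{equation}
Put $\beta=\beta_0+2\varsigma$. Fix $p=4s$ large and $\epsilon_1>0$ small, so that $C^{10/p+2\epsilon_1}\le2^{\varsigma/2}$. The integer $b$ is fixed and large in terms of $\varsigma$.

Until the end of Lemma \ref{lem:iterate}, we also fix $Z$, $T$, a cell $L_0\in\cZ_b$ and an admissible measure $\zeta$ carried by $L_0$. Only cells $z\subset L_0$ are considered. No constant will depend on these choices.

For $w=mb$, use the subdivision $0,b,2b,\dots,w$. Each square $I\times J$ carries the kernel $K_{L_0}$ of level $b$ of the trees $X_I,Y_J$. Suppose that in each square we are given a set $H^{I,J}$ of entries with
\[\|\one_{H^{I,J}}K_{L_0}\|^2\le2^{-\beta_0b}.\]
The set of $(x,y)\in\cX_w\times\cY_w$ that lie in $H^{I,J}$ for every square containing them is called a \emph{chain set}. Removing a column $y\in\cY_w$ from a chain set leaves a chain set, since $y$ is a column of a square of index $1$.

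\begin{lem}\label{lem:thin}
Let $H$ be a chain set, let $z\in\cZ_w$, and let $S$ be a thin subset of $\cX_w$ or of $\cY_w$. If $b$ is large, then $\|\one_S\one_HK_z\|^2\le2^{-(\beta+3\varsigma/2)w}$.
\end{lem}
\begin{proof}
By symmetry, let $S\subset\cX_w$. Split $S$ into at most $2^m$ parts according to the set of indices at which $x\in S_I$. For each part apply Lemma \ref{lem:butterfly}, using Lemma \ref{lem:schur} to pass to and from marked points. By \eqref{eq:slab}, we have $t_l^2\ll2^{-\kappa b}$ at the chosen indices, of which there are at least $\gamma m/5$. At the other indices $t_l^2\ll2^{-\beta_0b}$. So the squared norm is at most $2^{O(m)-(\beta_0+4\varsigma)w}$, with a constant independent of $b$.
\end{proof}

The operator norm need not improve in a single step, so we use a weighted Schatten norm. For a probability measure $P$ on $\cX_w\times\cY_w$, with marginals $P(x)$ and $P(y)$, let $\|K\|_P$ be the Schatten $p$-norm of the matrix
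\[P(x)^{1/p}\mu(x)^{1/2}\,K(x,y)\,\nu(y)^{1/2}P(y)^{1/p}.\]
Let $\tau$ be a positive function on $\cZ_w$. We say that $\mathcal P(w,\tau,\eta)$ holds if for all trees $X,Y$, every chain set $H$ of level $w$ and every probability measure $P$ on $H$, there are chain sets $G_z\subset H$ with
\[\|\one_{G_z}K_z\|_P^p\le\tau(z)\quad(z\in\cZ_w),\qquad\sum_z\zeta(z)P(G_z^c)\le\eta.\]
Taking $G_z=H$ shows that $\mathcal P(w,1,0)$ always holds.

Let $D_j(z)=\zeta(L)/\omega(L)$, where $L\in\cZ_j$ contains $z$. Call $z$ \emph{spread at $w$} if
\[D_{2w}(z)\le2^{(1-2\gamma)\kappa w}D_w(z).\]

\begin{lem}[Doubling]\label{lem:double}
There is $\epsilon_2>0$ such that the following holds for all large multiples $w$ of $b$. If $\tau\ge2^{-\beta pw/2}$, then $\mathcal P(w,\tau,\eta)$ implies $\mathcal P(2w,\tau',2\eta+4/w)$, where
\[\tau'(z)=\begin{cases}w^42^{-\epsilon_2w}\tau(z)^2&\text{if $z$ is spread at $w$,}\\ w^4\tau(z)^2&\text{otherwise.}\end{cases}\]
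\end{lem}
\begin{proof}
Constants in this proof may depend on $b,p,\gamma,\varsigma$. Let $H$ and $P$ be given at level $2w$. The letters $x,y,z$ denote cells of level $2w$, and $I,J,L$ denote the cells of level $w$ containing them.

\textbf{Gluing.} The squares of level $2w$ are those of the pairs $(X_I,Y)$ and $(X,Y_J)$ at level $w$. So a chain set of level $2w$ is the same as a set of the form
\[\{(x,y):(x,J)\in H^I,\ (I,y)\in\tilde H^J\},\]
where $H^I$ and $\tilde H^J$ are chain sets for these pairs. Apply $\mathcal P(w,\tau,\eta)$ to $H^I$ and the conditional law of $(x,J)$ given $I$. We obtain sets $G^I_L$ and weighted matrices $U^I$ with $\|U^I\|_p^p\le\tau(L)$. In the same way we obtain sets $\tilde G^J_L$ and matrices $V^J$. For cells of $P$-measure zero we take empty sets.

Fix $L$ and write $\tau=\tau(L)$. Put $A^I=((U^I)^*U^I)^s$ and $\tilde A^J=(V^J(V^J)^*)^s$, and let
\[q^I(J)=\sum_{J'}|A^I(J,J')|^2,\qquad\tilde q^J(I)=\sum_{I'}|\tilde A^J(I,I')|^2.\]
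Then $\sum_Jq^I(J)=\|U^I\|_p^p\le\tau$, and likewise $\sum_I\tilde q^J(I)\le\tau$. Let $R$ be the set of pairs $(I,J)$ such that
\[q^I(J)\le w\tau P(J|I),\qquad\tilde q^J(I)\le w\tau P(I|J),\qquad P(I,J)\ge C^{-3w}.\]
By Markov's inequality, and since there are at most $C^{2w}$ pairs, $P(R^c)\le3/w$. For $z\subset L$, let
\[G_z=\{(x,y):(I,J)\in R,\ (x,J)\in G_L^I,\ (I,y)\in\tilde G_L^J\}.\]
These are chain sets contained in $H$, and $\sum\zeta(z)P(G_z^c)\le2\eta+3/w$.

\textbf{Factorization.} Write the marked points of $x,y,z$ as $x_I+2^{-w}\tilde x$, $y_J+2^{-w}\tilde y$ and $z_L+2^{-w}\tilde z$. Then
\begin{align*}
2^{2w}T(x,y,z)={}&2^wT(\tilde x,y_J,z_L)+2^{2w}T(x_I,y_J,z)+2^wT(x_I,\tilde y,z_L)\\
&+T(\tilde x,\tilde y,z)+T(\tilde x,y_J,\tilde z)+T(x_I,\tilde y,\tilde z).
\end{align*}
Lemma \ref{lem:schur} removes the second line. Hence $\|\one_{G_z}K_z\|_P\ll\|M_z\|_p$, where
\begin{gather*}
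M_z(x,y)=U^I(x,J)\,u_z(I,J)\,d(I,J)\,V^J(I,y),\\
u_z(I,J)=e(2^{2w}T(x_I,y_J,z)),\qquad d(I,J)^p=\one_R\frac{P(I)P(J)}{P(J|I)P(I|J)}.
\end{gather*}
As an operator, $M_z=Uu_zdV$, where $U=\bigoplus U^I$, $V=\bigoplus V^J$ and the middle space is $\ell^2(\cX_w\times\cY_w)$. Only $u_z$ depends on $z\subset L$.

The trace in Lemma \ref{lem:interp} equals
\[
\sum_{I,I',J,J'}A^I(J,J')\tilde A^{J'}(I,I')A^{I'}(J',J)\tilde A^J(I',I)\,\Delta_t(I,J')\Delta_t(I',J)\overline{\Delta_t(I,J)\Delta_t(I',J')}.
\]
Integrate it against a measure $\zeta'$ of mass at most $1$ on the cells $z\subset L$. The modulus of each term is then
\[\Psi=\Big|\int e\big(2^{2w}T(x_I-x_{I'},y_J-y_{J'},z)\big)\dd\zeta'(z)\Big|\]
times the product of $d(I,J)^s|A^I(J,J')|^{1/2}|\tilde A^J(I,I')|^{1/2}$ and the three analogous expressions at $(I,J')$, $(I',J)$ and $(I',J')$. By the arithmetic-geometric mean inequality and symmetry,
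\[\int\|M_z\|_p^p\dd\zeta'(z)\le\sum_{I,I',J,J'}d(I,J)^p|A^I(J,J')|^2|\tilde A^J(I,I')|^2\,\Psi.\]
For $(I,J)\in R$, define measures of mass at most $1$ by
\[\alpha(I')=\frac{|\tilde A^J(I,I')|^2}{w\tau P(I|J)},\qquad\alpha'(J')=\frac{|A^I(J,J')|^2}{w\tau P(J|I)}.\]
Since $\sum P(I)P(J)=1$, we obtain
\begin{equation}\label{eq:average}
\int\|M_z\|_p^p\dd\zeta'(z)\le w^2\tau^2\max_{(I,J)\in R}\sum_{I',J'}\alpha(I')\alpha'(J')\Psi.
\end{equation}
Taking a Dirac mass for $\zeta'$ gives the required bound for the cells that are not spread.

\textbf{Thin sets have small mass.} Let $S\subset\cY_w$ be thin and let $\mathbf e_J$ be a basis vector. By Jensen's inequality for the spectral measure of $\mathbf e_J$,
\[
\|\one_SA^I\mathbf e_J\|^2\le\|U^I\one_S\|^2\big\langle((U^I)^*U^I)^{2s-1}\mathbf e_J,\mathbf e_J\big\rangle\le\|U^I\one_S\|^2q^I(J)^{1-2/p}.
\]
The weights coming from $P$ are at most $1$, so Lemma \ref{lem:thin} bounds $\|U^I\one_S\|$. Therefore
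\[\alpha'(S)\le2^{-(\beta+3\varsigma/2)w}(w\tau P(J|I))^{-2/p}\le2^{-3\varsigma w/2}C^{6w/p}\le2^{-\varsigma w}.\]
The same argument applies to $\alpha$.

\textbf{The gain.} Suppose $\zeta(L)>0$. Let $\zeta'$ be the restriction of $\zeta/\zeta(L)$ to the spread cells of $L$. The cells of $L$ whose marked points lie within $O(2^{(\gamma-2)w})$ of a given hyperplane have $\omega_L$-measure $O(2^{-(1-\gamma)\kappa w})$. By the definition of spread cells, their $\zeta'$-measure is $O(2^{-\gamma\kappa w})$.

Let $B=2^{2w}T(\cdot,\cdot,z-z')$, so that $\|B\|\le2C^22^w$ for $z,z'\subset L$. There are unit vectors $v,v'$ such that the linear form $T(v,v',\cdot)$ has norm at least $1/C$. Hence $\|B\|\ge2^{\gamma w}$ outside a set of pairs of $\zeta'\times\zeta'$-measure $O(2^{-\gamma\kappa w})$. By Cauchy--Schwarz and Lemma \ref{lem:gain},
\[
\Big(\sum\alpha\alpha'\Psi\Big)^2\le\iint\Big|\sum_{I',J'}\alpha(I')\alpha'(J')e(B(x_I-x_{I'},y_J-y_{J'}))\Big|\dd\zeta'(z)\dd\zeta'(z')\ll2^{-2\epsilon_2w}
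\]
for some $\epsilon_2>0$. By \eqref{eq:average} and Markov's inequality, the spread cells with $\|\one_{G_z}K_z\|_P^p>\tau'(z)$ have total $\zeta$-measure $O(w^{-2})$. For these cells, replace $G_z$ by the empty set.
\end{proof}

\begin{lem}\label{lem:iterate}
For every $\eta'>0$ there are arbitrarily large multiples $W$ of $b$, independent of $Z,T,L_0,\zeta$, with the following property. If $\zeta$ is admissible on $\cZ_W$, $H$ is a chain set of level $W$ and $P$ is a probability measure on $H$, then there are sets $G_z\subset H$ with
\[\|\one_{G_z}K_z\|^2\le C^{10W/p}2^{-\beta W},\qquad\sum_z\zeta(z)P(G_z^c)\le\eta'.\]
\end{lem}
\begin{proof}
Choose $h$ such that $(1-2\gamma)\kappa(2^h-1)-1>\kappa_12^h$. Suppose that $D_w(z)\ge2^{-w}$ and $2^hw\le W$. Then $z$ is spread at one of $w,2w,\dots,2^{h-1}w$, since otherwise $D_{2^hw}(z)$ would violate admissibility. Also $\zeta\{D_w<2^{-w}\}\le2^{-w}$.

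Let $w_0$ be a large multiple of $b$, let $w_i=2^iw_0$, and let $W=w_r$ with $r=h\lceil p/\epsilon_2\rceil$. Below, $o(1)$ refers to $w_0\to\infty$. Outside a set of $\zeta$-measure $o(1)$, every $z$ is spread at $w_i$ for at least $p/\epsilon_2$ indices $i<r$.

Start from $\mathcal P(w_0,1,0)$ and apply Lemma \ref{lem:double} $r$ times. After each step, raise $\tau$ to $2^{-\beta pw_i/2}$ wherever it is smaller. The final error is at most $2^{r+2}/w_0=o(1)$. The quantity $w_i^{-1}\log_2\tau(z)$ drops by $\epsilon_2/2$ at each step where $z$ is spread, until it reaches $-\beta p/2$. The factors $w_i^4$ add only $o(1)$ to it in total. Hence $\tau(z)\le2^{(1-\beta p/2)W}$ outside the exceptional set, on which we put $G_z=\emptyset$.

Finally, delete the rows and columns of $P$-measure less than $C^{-2W}$. This costs at most $2C^{-W}$ in measure. On what remains, the operator norm is at most $C^{4W/p}\tau(z)^{1/p}$.
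\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sqrt}]
We prove \eqref{eq:round}. Given $\eta$, choose a large $b$ at which the proposition holds with exponent $\beta_0$ and error $\epsilon_1\eta/2$. Take $W$ from Lemma \ref{lem:iterate} with $\eta'=C^{-b}\eta/2$. Let $X,Y,Z,T,\zeta,P$ be given.

In each square $I\times J$ of the subdivision $0,b,\dots,W$, apply the proposition at level $b$ to $X_I,Y_J$ and the conditional law of $P$ (any law, if the square is null). This gives sets $G^{I,J}_{L_0}$ for $L_0\in\cZ_b$. Given $L_0$, call an index \emph{defective} for $(x,y)$ if $(x,y)\notin G^{I,J}_{L_0}$, where $I\times J$ is the square of that index containing $(x,y)$. Discard the triples $(x,y,L_0)$ with more than $\epsilon_1W/b$ defective indices. By Markov's inequality, their $P\times\zeta$-measure is at most $\eta/2$.

Fix $L_0$, and number the rows of each square by integers up to $C^b$. Classify the remaining pairs $(x,y)$ by their set of defective indices and by their row number at each of these indices. There are at most $2^{W/b}C^{\epsilon_1W}$ classes. A kernel bounded by $1$ and carried by a single row has squared norm $O(2^{-\kappa b})\le2^{-\beta_0b}$. So each class is a chain set.

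Apply Lemma \ref{lem:iterate} to each class of positive measure, with the conditional law of $P$ and the measure $\zeta|_{L_0}$. For $z\subset L_0$, let $G_z$ be the union of the resulting disjoint sets. Since there are at most $C^b$ cells $L_0$, the total error is at most $\eta$. By the triangle inequality, for $b$ large,
\[\|\one_{G_z}K_z\|^2\le4^{W/b}C^{(2\epsilon_1+10/p)W}2^{-\beta W}\le2^{-(\beta_0+\varsigma)W}.\qedhere\]
\end{proof}

\section{Application to multiplicative convolution of measures}\label{sec:app}

We prove \eqref{eq:osc} for trees.

\begin{thm}\label{thm:tree}
Let $X,Y,Z$ be $(C,\kappa)$-trees. Suppose that the derivatives of $\Phi$ of orders $3$ to $2n+3$ are bounded by $C$ on $\R^{3n}$, and that $\|\partial_x\partial_y\partial_z\Phi(\bar x,\bar y,\bar z)\|\ge1/C$ on $X\times Y\times Z$. Then \eqref{eq:osc} holds for the phase $\Phi(\bar x,\bar y,\bar z)$, with $C'$ depending only on $n,C,\kappa,\epsilon$.
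\end{thm}

Let $2^N\le\lambda<2^{N+1}$. For a cell $L$ of $Z$ and an integer $a\ge0$, put
\[
F_L(x,y)=\int e(\lambda\Phi(\bar x,\bar y,\bar z))f(x,z)g(y,z)\dd\omega_L(z),\qquad E_a=\sum_{L\in\cZ_a}\omega(L)\iint|F_L|^2\dd\mu\dd\nu.
\]
Then $E_0\le E_1\le\dots\le1$, and $E_0$ is the quantity to be bounded. Fix $0<\theta<\kappa/2$ and $\kappa_1\in(2\theta,\kappa)$.

\subsection{Almost orthogonality}

\begin{lem}\label{lem:ortho}
For every $\eta>0$ there are $W$ and $N_0\ge W$ such that, whenever $2W\le a\le N-N_0$,
\[E_a\le\eta\sum_{j=0}^W2^{-\kappa_1j/2}E_{a+j}+2^{5W}2^{-\theta(N-a)}.\]
\end{lem}

The idea is to expand $|F_L|^2$ as an integral over pairs $(z,z')$ and to apply Proposition \ref{prop:sqrt} in many squares. For each $(x,y)$, the pairs that are often deleted should be small for \emph{every} admissible measure, while the proposition handles one measure at a time. We therefore update the measure from one index to the next by gradient ascent \cite{Zi}. The updates use only a sparse random set of indices, as in \cite{CLS}, so they hardly affect the operator norm.

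\begin{proof}
Choose $\epsilon_0>0$ with $(1-2\epsilon_0)\kappa_1>2\theta$, and let $\eta_1=\epsilon_0\eta^2/8$. Let $W$ be large and given by Proposition \ref{prop:sqrt} for $\beta=\kappa_1$, the error $\eta_1$ and a suitably enlarged $C$.

Apply the minimax theorem to the finite game in which one player picks a family $(G_z)$ satisfying the norm bound and the other picks an entry $(x,y)$. We obtain a \emph{random} family that satisfies the norm bound and
\begin{equation}\label{eq:minimax}
\E\,\zeta\{z:(x,y)\notin G_z\}\le\eta_1\qquad\text{for every }(x,y).
\end{equation}

\textbf{The squares.} Fix $L\in\cZ_a$. The space $L\times L$ is a tree, with measure $\tilde\omega=\omega_L\times\omega_L$, map $2^a(\bar z-\bar z')$, and cells given by products of cells of equal level. Let $\cU$ be the set of its cells of level $W$, and let $D=\#\cU\le C^{2W}$.

Put $m=\lfloor(N-a)/W\rfloor-4$ and use the subdivision $0,2W,3W,\dots,(m+2)W,N-a$. We number its $m$ inner intervals by $l=1,\dots,m$. For a square $I\times J$ of an inner interval, let
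\[T_{I,J}=2^{-N}\lambda\,\partial_x\partial_y\partial_z\Phi(x_I,y_J,z_L).\]

Let $(z,z')$ lie in $u\in\cU$, and let $\phi=\lambda(\Phi(\cdot,\cdot,\bar z)-\Phi(\cdot,\cdot,\bar z'))$. The derivatives of $\phi$ of orders $2$ to $2n+2$ are $O(2^{N-a})$. The levels of $I,J,L$ are at least $2W$ and add up to $N-W$. By Taylor's formula, in the rescaled coordinates $\tilde x,\tilde y$ of $X_I,Y_J$,
\[\phi=2^WT_{I,J}(\tilde x,\tilde y,2^a(\bar z-\bar z'))+O(2^{-W})\]
up to a function of $x$ and a function of $y$. Hence, by Lemma \ref{lem:schur}, every set $G_u$ satisfying the norm bound for $X_I,Y_J,L\times L,T_{I,J}$ gives
\begin{equation}\label{eq:local}
\|\one_{G_u}e(\phi)\|\ll2^{-\kappa_1W/2}\quad\text{on }I\times J.
\end{equation}
Here $\phi$ is evaluated at the marked points of rows and columns, and the constant does not depend on $W$.

\textbf{The updates.} Let $q=m^{-1/4}$, and let $s_1,\dots,s_m$ be independent Bernoulli variables of mean $q$. The admissible measures on $\cU$ form a compact convex subset of the unit ball of $\R^{\cU}$. Let $\Pi$ be the nearest point projection onto it.

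For each $(x,y)$, we define admissible measures $\zeta_l$ and vectors $v_l\in\{0,1\}^{\cU}$, starting from $\zeta_1=0$. Given $\zeta_l$, take the random family $(G_u)$ of \eqref{eq:minimax} for $\zeta_l$ and for the square of index $l$ containing $(x,y)$. Put
\[v_l(u)=\one[(x,y)\notin G_u],\qquad\hat v_l=s_lv_l/q,\qquad\zeta_{l+1}=\Pi(\zeta_l+m^{-3/4}\hat v_l).\]
Only finitely many measures $\zeta_l$ can occur. We draw one family in advance for each square and each such measure, independently of each other and of the $s_l$. Let $v=\sum v_l$ and $\hat v=\sum\hat v_l$.

For every admissible $\zeta$,
\[\|\zeta_{l+1}-\zeta\|^2\le\|\zeta_l-\zeta\|^2-2m^{-3/4}\langle\hat v_l,\zeta-\zeta_l\rangle+D/m.\]
Summing over $l$ gives $\langle\hat v,\zeta\rangle\le\sum_l\langle\hat v_l,\zeta_l\rangle+Dm^{3/4}$. By \eqref{eq:minimax},
\begin{equation}\label{eq:regret}
\E\max_\zeta\langle\hat v,\zeta\rangle\le\eta_1m+Dm^{3/4}.
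\end{equation}
Also $\hat v(u)-v(u)$ is a sum of martingale differences, with variance at most $m/q$. Hence
\begin{equation}\label{eq:deviation}
\mathbb P\big(\max_u|\hat v(u)-v(u)|\ge\epsilon_0m\big)\le D\epsilon_0^{-2}m^{-3/4}.
\end{equation}

For $S\subset\cU$, let $\cont(S)$ be the minimum of $\sum_R2^{\kappa_1j(R)}\tilde\omega(R)$ over all covers of $S$ by disjoint cells $R$ of levels $j(R)\le W$. This equals the maximum of $\zeta(S)$ over admissible $\zeta$. Indeed, inside a cell $R$, both quantities are the minimum of $2^{\kappa_1j(R)}\tilde\omega(R)$ and the sum of their values over the children of $R$.

Fix an optimal cover for each $S$. Let $\mathcal R$ be the cover of $\hat S=\{u:\hat v(u)\ge\epsilon_0m\}$. By \eqref{eq:regret}, if $m$ is large,
\begin{equation}\label{eq:content}
\E\cont(\hat S)\le2\eta_1/\epsilon_0=\eta^2/4.
\end{equation}

Now write $|F_L(x,y)|^2$ as an integral over $L\times L$, and split it as $\Sigma_1+\Sigma_2+\Sigma_3$. The term $\Sigma_1$ comes from the cells of $\mathcal R$. The term $\Sigma_2$ comes from the other $u\in\cU$ with $v(u)>2\epsilon_0m$, and $\Sigma_3$ comes from the rest. Put
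\[\Lambda_j(x,y)=\sum_{L'\in\cZ_{a+j}}\omega_L(L')|F_{L'}(x,y)|^2,\]
which is not random.

\textbf{The first two terms.} We have $\Sigma_1=\sum_{L'\times L''\in\mathcal R}\omega_L(L')\omega_L(L'')F_{L'}\overline{F_{L''}}$. The cells of level $j$ in $\mathcal R$ have total measure at most $2^{-\kappa_1j}\cont(\hat S)$. By Cauchy--Schwarz and \eqref{eq:content},
\[\E|\Sigma_1|\le\frac\eta2\sum_{j=0}^W2^{-\kappa_1j/2}\Lambda_j.\]
The term $\Sigma_2$ is bounded by $\Lambda_W$, and it vanishes outside the event in \eqref{eq:deviation}. So $\E|\Sigma_2|\le\frac\eta22^{-\kappa_1W/2}\Lambda_W$ when $m$ is large.

\textbf{The third term.} Fix all random choices and a pair $(z,z')\in u$, and let $r=\sum s_l$. Partition $X\times Y$ according to the vectors $v_l$ for $s_l=1$ and the numbers $v_l(u)$ for $s_l=0$. There are at most $2^{Dr+m}$ parts.

On each part, the measures $\zeta_l$, the cover $\mathcal R$ and the number $v(u)$ are constant. So whether $u$ contributes to $\Sigma_3$ depends only on the part. The indicator of a part is a product $\prod a_l$, where $a_l$ states that $v_l$ or $v_l(u)$, computed with the now fixed $\zeta_l$, has the prescribed value. The function $a_l$ is constant on entries of index $l$.

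If $u$ contributes to $\Sigma_3$, then $a_l=\one_{G_u}$ for at least $(1-2\epsilon_0)m-r$ indices $l$. Apply Lemma \ref{lem:butterfly}, with \eqref{eq:local} at these indices and the bound $1$ at all others. Integrating in $(z,z')$, we get
\[\Big|\iint\Sigma_3\dd\mu\dd\nu\Big|\le2^{Dr+O(m)}\,2^{-\kappa_1W((1-2\epsilon_0)m-r)/2},\]
where the constant in $O(m)$ does not depend on $W$. For large $m$ we have $\E2^{(D+W)r}\le(1+q2^{D+W})^m\le2^m$. By the choice of $\epsilon_0$, and since $W$ is large, the expectation of the right side is at most
\[2^{-\theta Wm}\le2^{5W}2^{-\theta(N-a)}.\]

Add the three estimates, after integrating the first two in $(x,y)$, and sum over $L$ with weights $\omega(L)$. All the conditions on $m$ hold if $N_0$ is large.
\end{proof}

\subsection{Proof of the Fourier decay}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Choose $\eta$ with $\eta\sum_{j\ge0}2^{(\theta-\kappa_1/2)j}\le1/2$, and take $W,N_0$ from Lemma \ref{lem:ortho}. We may assume $N\ge2W$. Let
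\[M=\max_{2W\le a\le N}2^{\theta(N-a)}E_a.\]
If the maximum is attained at some $a>N-N_0$, then $M\le2^{N_0}$. Otherwise the lemma gives $M\le M/2+2^{5W}$. In both cases $E_0\le E_{2W}\ll_\theta2^{-\theta N}$, and $\theta<\kappa/2$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:osc} and \ref{thm:main}]
For \eqref{eq:osc}, multiply $\Phi$ by a cutoff and apply Lemma \ref{lem:tree} and Theorem \ref{thm:tree}. Its optimality is Proposition \ref{prop:ex}(iii).

In an algebra with unit, let $\Phi(x,y,z)=\langle\xi/\|\xi\|,xyz\rangle$ and $\lambda=\|\xi\|$. Putting $y=z=1$ shows that this trilinear form has norm bounded below, uniformly in $\xi$. Theorem \ref{thm:tree} and Cauchy--Schwarz give $|\hat\mu_3(\xi)|\ll_\epsilon\|\xi\|^{-\kappa/4+\epsilon}$.

For $k>3$ and $\mu$ on $[1/2,1]^n$, use $\hat\mu_k(\xi)=\int\hat\mu_3(x\xi)\dd\mu_{k-3}(x)$ and $\|x\xi\|\ge2^{-k}\|\xi\|$.
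\end{proof}

\section{Appendix}

We give the examples announced in the introduction, and then an application to self-similar measures.

\subsection{Examples}

We work on $\R$. Cartesian powers give examples in $\R^n$.

\begin{prop}\label{prop:ex}
Let $0<\kappa<1$, $k\ge1$ and $\epsilon>0$. In (i)--(iii), all measures satisfy \eqref{eq:nc} for some $C$.
\begin{itemize}
\item[(i)] If $\kappa<1/2$, there is $\mu$ on $[1/2,1]$ with $|\hat\mu_2(\xi)|\ge\xi^{-\epsilon}$ for arbitrarily large $\xi$.
\item[(ii)] There is $\mu$ on $[1/2,1]$ with $|\hat\mu_k(\xi)|\ge\xi^{-\kappa/2-\epsilon}$ for arbitrarily large $\xi$.
\item[(iii)] If $\kappa<1/2$, there are $\mu,\nu,\omega$ with $\iint|\hat\omega(\lambda xy)|^2\dd\mu\dd\nu\ge\lambda^{-\kappa/2-\epsilon}$ for arbitrarily large $\lambda$.
\item[(iv)] There is $C$ such that, for arbitrarily small $\delta$, some probability measure $\mu$ on $[1/2,1]$ satisfies $\mu(B(x,\rho))\le C\rho^\kappa$ for all $x$ and $\rho\ge\delta$, and yet $|\hat\mu_k(1/\delta)|\ge\delta^{\kappa^2+\epsilon}$.
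\end{itemize}
\end{prop}
\begin{proof}
Let $q$ be a large integer and $M=\lceil q^\kappa\rceil$. Let $a_1,a_2,\dots$ be independent and uniform on $\{0,\dots,M-1\}$. Let $\omega$ be the law of $u=\sum a_jq^{-j}$, and let $v=u-u'$, where $u'$ is an independent copy of $u$.

For both $u$ and $v$, the cylinders of generation $j$ have diameter at most $q^{-j}/2$ and are $q^{-j}/2$-separated. Each value of a digit has probability between $M^{-2}$ and $M^{-1}$. So their laws satisfy \eqref{eq:nc}, and so do the bi-Lipschitz images of these laws.

For (ii), take the law of $\exp(u)/2$. Then $\mu_k$ is carried by a set of Hausdorff dimension at most $\log(kM)/\log q$, and a decay exponent is at most half of this number. This is the obstruction by multiplicative subgroups noted in \cite{Li}.

Now let $\kappa<1/2$, and suppose $|t-q^l(1+v)|\le1$. For $1\le j\le l$, the number $tq^{-j}$ is within $3M/q$ of an integer. For $j>l$ it is at most $3q^{l-j}$ in modulus. We have $|\E e(sa_1)|^2\ge1-20M^2\operatorname{dist}(s,\mathbb Z)^2$, and $M^2/q\to0$. So for large $q$,
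\begin{equation}\label{eq:resonance}
|\hat\omega(t)|^2=\prod_{j\ge1}|\E e(tq^{-j}a_1)|^2\ge2^{-l-1}.
\end{equation}

For (i), take the law of $\frac34(1+v)$ and $\xi=\frac{16}9q^l$. Then $\hat\mu_2(\xi)=\E\,e(q^lv)|\hat\omega(q^l(1+v))|^2$. Since $\Re\, e(q^lv)\ge1/2$, the real part of this is at least $2^{-l-2}$.

For (iii), let $\mu$ and $\nu$ be the laws of $\exp(u)$ and $\exp(-u')$, and let $\lambda=q^l$ with $l$ even. With probability $M^{-l/2}$, the first $l/2$ digits of $v$ vanish. In that case \eqref{eq:resonance} applies to $t=\lambda\exp(v)$. So the integral is at least $M^{-l/2}2^{-l-1}$.

For (iv), fix a large $m$ and an integer $h$ with $\kappa(m+1)<h\le\kappa(m+1)+1\le m$. Constants may now depend on $k$ and $m$, and we let $q\to\infty$. Put $N=M^h$. For $t\in[1/20,1/10]$, let $\mu$ be the law of
\[\frac34\exp(tr/N)\Big(1+\sum_{j=h}^ma_jq^{-j}\Big),\]
where $r$ is an independent uniform integer in $[-N,N]$.

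This measure consists of $2N+1$ clusters, at mutual distances $\gg1/N$ and of diameter $O(Mq^{-h})=o(1/N)$. So $\mu(B(x,\rho))\ll\rho+1/N\ll\rho^\kappa$ for $q^{-h}\le\rho\le1$. For $q^{-j}\le\rho\le q^{-j+1}$ with $h<j\le m$, we have $\mu(B(x,\rho))\ll N^{-1}M^{h-j}\le\rho^\kappa$.

A product of $k$ independent copies of the last factor has the form $Y=1+\sum_ic_iq^{-i}$, with integers $0\le c_i\ll M^{i/h}$. Since $\kappa(m+1)<h$, the number $q^mY$ is within $o(1)$ of an integer. With $1/\delta=(4/3)^kq^m$, we have
\[\hat\mu_k(1/\delta)=\E\,e\big(q^mY\exp(tS/N)\big),\]
where $S$ is a sum of $k$ independent copies of $r$. The event $S=0$ has probability $\gg1/N$, and on it the integrand is $1+o(1)$.

Average in $t$ against a smooth density. Since $q^m/N$ is at least a fixed power of $q$, integration by parts shows that the terms with $S\ne0$ contribute $o(1/N)$. So $|\hat\mu_k(1/\delta)|\gg q^{-\kappa h}$ for some $t$. Finally, $\kappa h/m\to\kappa^2$ as $m\to\infty$.
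\end{proof}

\subsection{The case of self-similar measures}

Kaufman \cite{Ka} discovered that nonlinear images of Bernoulli convolutions have power Fourier decay. Mosquera and Shmerkin \cite{MS} treated homogeneous self-similar measures, with exponents depending on the iterated function system. The general case is in \cite{ACWW,BB}. Banaji and Yu \cite{BY} obtained exponents depending only on dimensions, when the correlation dimension exceeds $1/2$. The next statement has no such threshold.

\begin{prop}\label{prop:kauf}
Let $\nu$ be a self-similar measure on $\R$ with $\nu(B(x,\rho))\le C\rho^\kappa$ for all $x,\rho$. Let $F$ be smooth, with $F'''\ne0$ on the convex hull of $\supp\nu$. Then for $\lambda\ge1$ and $\epsilon>0$,
\[\Big|\int e(\lambda F)\dd\nu\Big|\ll_{\nu,F,\epsilon}\lambda^{-\kappa/12+\epsilon}.\]
\end{prop}
\begin{proof}
After changing $F$ outside the convex hull, we may assume that $F'''$ never vanishes. Fix a small $r$. Stop each word when the modulus of its contraction ratio first becomes at most $r$. This writes $\nu=\sum p_i(x\mapsto r_ix+b_i)_*\nu$, with $r\ll_\nu|r_i|\le r$. The ratios $r_i$ take at most $(\log1/r)^{O_\nu(1)}$ values.

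For each value $\tau$, let $\pi_\tau=\sum_{r_i=\tau}p_i\delta_{b_i}$. Complete it to a probability measure $\pi'_\tau\ge\pi_\tau$ by adding a multiple of the uniform measure on $r\mathbb Z\cap[0,1]$. The bound on $\nu$ gives $\pi'_\tau(B(x,r))\ll_\nu r^\kappa$.

Let $J\ge1$ be minimal with $r^J\le\lambda^{-2}$, and iterate the decomposition $J$ times. Up to an error $O_{\nu,F}(1/\lambda)$, the integral is the sum over $\tau_1,\dots,\tau_J$ of
\[
\int e\Big(\lambda F\Big(\sum_{j\ge1}\tau_1\cdots\tau_{j-1}s_j\Big)\Big)\prod_{j\le J}\frac{\mathrm d\pi_{\tau_j}}{\mathrm d\pi'_{\tau_j}}(s_j)\prod_{j\ge1}\mathrm d\pi'_{\tau_j}(s_j),
\]
where we put $\tau_j=\tau_1$ for $j>J$.

Group the digits $s_j$ by the residue of $j$ modulo $3$, so that the series becomes $\bar x+\bar y+\bar z$. In each of the three spaces, define the cells of level $i$ by fixing the digits with $|\tau_1\cdots\tau_{j-1}|>2^{-i}$. Suppose that one of the three sums lies in a given interval of length $\rho$. Then each of its digits with $|\tau_1\cdots\tau_{j-1}|\ge\rho/r$ is confined, given the earlier ones, to an interval of length $O_\nu(r)$. This has probability $O_\nu(r^\kappa)$, while the scales of consecutive digits differ by a factor comparable to $r^3$.

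So the three spaces are $(C_r,\kappa_r)$-trees, uniformly in the $\tau_j$, with $\kappa_r\to\kappa/3$ as $r\to0$. Theorem \ref{thm:tree}, applied to $F(x+y+z)$ times a cutoff, bounds each term by $O_{\nu,F,r,\epsilon}(\lambda^{-\kappa_r/4+\epsilon/3})$. If $r$ is small, the number of terms is $O_{\nu,r}(\lambda^{\epsilon/3})$ and $\kappa_r/4\ge\kappa/12-\epsilon/3$.
\end{proof}

\begin{thebibliography}{ACWW}
\bibitem[ACWW]{ACWW} A. Algom, Y. Chang, M. Wu and Y.-L. Wu, Van der Corput and metric theorems for geometric progressions for self-similar measures, \emph{Math. Ann.} (2025).
\bibitem[BLT]{BLT} A. Backus, J. Leng and Z. Tao, The fractal uncertainty principle via Dolgopyat's method in higher dimensions, arXiv:2302.11708.
\bibitem[BB]{BB} S. Baker and A. Banaji, Polynomial Fourier decay for fractal measures and their pushforwards, \emph{Math. Ann.} (2025).
\bibitem[BY]{BY} A. Banaji and H. Yu, Fourier transform of nonlinear images of self-similar measures: quantitative aspects, arXiv:2503.07508.
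\bibitem[Bo]{Bo} J. Bourgain, The discretized sum-product and projection theorems, \emph{J. Anal. Math.} 112 (2010).
\bibitem[BD]{BD} J. Bourgain and S. Dyatlov, Fourier dimension and spectral gaps for hyperbolic surfaces, \emph{Geom. Funct. Anal.} 27 (2017).
\bibitem[CDY]{CDY} E. Cand\`es, L. Demanet and L. Ying, A fast butterfly algorithm for the computation of Fourier integral operators, \emph{Multiscale Model. Simul.} 7 (2009).
\bibitem[CLS]{CLS} N. Cesa-Bianchi, G. Lugosi and G. Stoltz, Minimizing regret with label efficient prediction, \emph{IEEE Trans. Inform. Theory} 51 (2005).
\bibitem[DJ1]{DJ1} S. Dyatlov and L. Jin, Resonances for open quantum maps and a fractal uncertainty principle, \emph{Comm. Math. Phys.} 354 (2017).
\bibitem[DJ2]{DJ2} S. Dyatlov and L. Jin, Dolgopyat's method and the fractal uncertainty principle, \emph{Anal. PDE} 11 (2018).
\bibitem[HS]{HS} W. He and N. de Saxc\'e, Semisimple random walks on the torus, arXiv:2204.11453.
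\bibitem[KRS]{KRS} A. K\"aenm\"aki, T. Rajala and V. Suomala, Existence of doubling measures via generalised nested cubes, \emph{Proc. Amer. Math. Soc.} 140 (2012).
\bibitem[Ka]{Ka} R. Kaufman, On Bernoulli convolutions, \emph{Contemp. Math.} 26 (1984).
\bibitem[KLW]{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, On fractal measures and Diophantine approximation, \emph{Selecta Math.} 10 (2004).
\bibitem[Li1]{Li} J. Li, Discretized sum-product and Fourier decay in $\R^n$, arXiv:1811.06852.
\bibitem[Li2]{Li2} J. Li, Fourier decay, renewal theorem and spectral gaps for random walks on split semisimple Lie groups, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022).
\bibitem[MS]{MS} C. Mosquera and P. Shmerkin, Self-similar measures: asymptotic bounds for the dimension and Fourier decay of smooth images, \emph{Ann. Acad. Sci. Fenn. Math.} 43 (2018).
\bibitem[Or]{Or} T. Orponen, On the projections of Ahlfors regular sets in the plane, arXiv:2410.06872.
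\bibitem[OSS]{OSS} T. Orponen, N. de Saxc\'e and P. Shmerkin, On the Fourier decay of multiplicative convolutions, arXiv:2309.03068.
\bibitem[SBT]{SBT} D. Sutter, M. Berta and M. Tomamichel, Multivariate trace inequalities, \emph{Comm. Math. Phys.} 352 (2017).
\bibitem[Zi]{Zi} M. Zinkevich, Online convex programming and generalized infinitesimal gradient ascent, \emph{Proc. ICML} (2003).
\end{thebibliography}
\end{document}
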